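\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Corollary}{Corollary}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\pE}{\mathsf{E}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\labelenumi}{\normalfont(\roman{enumi})}
\allowdisplaybreaks

\title{Exact moduli of continuity for Whittle--Mat\'ern fields\\ on metric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine the exact modulus of continuity of Gaussian Whittle--Mat\'ern fields on compact metric graphs, for every smoothness parameter $\alpha>1/2$. The operator $\kappa^2-\nabla(a\nabla)$ may have bounded measurable coefficients and any local self-adjoint vertex conditions that make it positive definite. The constant in the modulus is an explicit function of the essential bounds of $a$, unless $\alpha\in(1,3/2)$ modulo $2$. In that range the same formula holds for piecewise continuous $a$ but fails for measurable $a$, and we find the optimal bounds that replace it. When $\alpha-1/2$ is not an integer, we also characterize all upper functions by an integral test. Finally, for constant coefficients and Kirchhoff conditions, we prove laws of the iterated logarithm at the vertices, with constants that depend on the degree.
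\end{abstract}

\section{Introduction}
Data recorded along roads or rivers call for random fields indexed by a metric graph $\Gamma$. Bolin, Simas and Wallin \cite{BSW} constructed such fields, of any smoothness, as solutions of
\begin{equation}\label{eq:standard}
(\kappa^2-\Delta)^{\alpha/2}u=\mathcal W\quad\text{on }\Gamma,
\end{equation}
where $\alpha>1/2$, $\kappa>0$, $\Delta$ is the Laplacian with Kirchhoff vertex conditions and $\mathcal W$ is Gaussian white noise. Their main regularity result \cite[Theorem 3]{BSW} gives H\"older continuity of $u$ of every order below $\min\{\alpha-1/2,1/2\}$. It also gives H\"older continuity, with exponents below $1/2$, of certain derivatives of even order.

That theorem has since been extended in several ways. Bolin, Kov\'acs, Kumar and Simas \cite{BKKS} treated the operator $\kappa^2-\nabla(a\nabla)$ with Lipschitz $a$. Bolin, Riera-Segura and Simas \cite{BRS} obtained the H\"older exponents below $\min\{\alpha-1/2-j,1\}$ for the derivatives of order $j\le2$, and the case $\kappa=0$ is studied in \cite{BCSW}. Awadelkarim, Bolin and Simas \cite{ABS} described the domains of general fractional powers by Sobolev spaces and deduced sharp regularity indices. These results place the paths in H\"older or Sobolev spaces. To our knowledge, the modulus of continuity itself has not been determined for general $\alpha$, even for \eqref{eq:standard}.

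Here we determine it. Write $\alpha-1/2=k+H$, with an integer $k\ge0$ and $0<H\le1$. We show that on every closed edge the modulus of continuity of the $k$th derivative of the solution of \eqref{eq:standard} is almost surely asymptotic to
\[
h^H\sqrt{2c_H\log(1/h)}\quad\text{if }H<1,\qquad\qquad \sqrt{2/\pi}\;h\log(1/h)\quad\text{if }H=1,
\]
where, in terms of the gamma function,
\begin{equation}\label{eq:cH}
c_H=\frac2\pi\int_0^\infty\frac{1-\cos x}{x^{2H+1}}\,dx=\frac1{\Gamma(2H+1)\sin(\pi H)}.
\end{equation}
This is a special case of a theorem for $\kappa^2-\nabla(a\nabla)$ with general vertex conditions and no regularity assumption on $a$ or $\kappa$. In that generality the field need not look stationary at small scales, and oscillations of $a$ can change the constant. We show that this happens precisely when $k$ is even and $1/2<H<1$, provided that for even $k$ and $H=1$ lengths are measured by electrical resistance.

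Exact moduli go back to L\'evy. The integral test for Brownian motion is due to Chung, Erd\H os and Sirao \cite{CES}, and Gaussian processes with stationary increments are treated in \cite{SW,MR}. Without stationarity, Lee and Xiao \cite{LX} and Lee and Zhang \cite{LZ} derive uniform moduli, with unidentified constants, from variance and nondeterminism bounds. Hu and Lee \cite{HL} verify such bounds for heat equations on smooth domains. The two gauge functions that we meet for $H=1$ at ordinary points appear in \cite{LZ} for a critical heat equation on $\R$, again with unidentified constants.

We borrow several tools: Bauerschmidt's finite range decomposition \cite{Bau}, one-dimensional homogenization \cite{JKO}, the second moment scheme of \cite{CES,SW}, and Kistler's multiscale second moment method \cite{Kis}. Linearization by an approximate derivative in the critical case is also used in \cite{LZ}. The step that produces the constants is a variational description of the local spectral measures of the field and of its flux, which is monotone in the coefficient.

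Section~\ref{sec:notation} fixes the notation and Section~\ref{sec:model} defines the fields. The results are stated in Section~\ref{sec:results} and proved in Section~\ref{sec:proofs}. Section~\ref{sec:discussion} describes what remains open, and the appendix collects standard Gaussian estimates.

\section{Metric graphs, operators and notation}\label{sec:notation}
\subsection{The graph}
Let $\Gamma$ be a connected metric graph with finitely many edges, each identified with a compact interval $[0,\ell_e]$. Loops and multiple edges are allowed. We write $d$ for the geodesic distance, $\|\cdot\|$ for the norm of $L_2(\Gamma)$, and $\widetilde H^1(\Gamma)=\bigoplus_eH^1(0,\ell_e)$. For $s\in e$, let $d_e(s)=\min\{s,\ell_e-s\}$. Note that $d(s,t)\ge\min\{|t-s|,d_e(s)\}$ for $s,t\in e$. An \emph{inner interval} is a compact interval of positive length in the interior of an edge on which $d(s,t)=|t-s|$. Every interior point has a neighborhood of this kind.

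The letters $c$ and $C$ denote positive constants that may depend on the model and on auxiliary parameters that have been fixed.

\subsection{The operator}
Let $a,\kappa\in L_\infty(\Gamma)$ be real, with $a$ bounded below by a positive constant. For $f\in\widetilde H^1(\Gamma)$ and a vertex $v$, let $\mathbf f(v)\in\R^{\deg v}$ list the values of $f$ at the edge ends meeting at $v$. For each $v$, fix a subspace $V_v\subset\R^{\deg v}$ and a symmetric operator $\Lambda_v$ on $V_v$. On $V=\{f\in\widetilde H^1(\Gamma):\mathbf f(v)\in V_v\text{ for all }v\}$ consider the form
\[
a_L(f,g)=\int_\Gamma(af'g'+\kappa^2fg)+\sum_v\langle\Lambda_v\mathbf f(v),\mathbf g(v)\rangle .
\]
This is the usual parametrization of the real local self-adjoint vertex conditions \cite[Section 1.4]{BK}. The elementary inequality
\begin{equation}\label{eq:trace}
\sup_e f^2\le\ell_e^{-1}\|f\|^2+2\|f\|\|f'\|
\end{equation}
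shows that, for every $\eps>0$,
\begin{equation}\label{eq:garding}
a_L(f,f)\ge(1-\eps)\int_\Gamma af'^2-C_\eps\|f\|^2 .
\end{equation}
Hence $a_L$ defines a self-adjoint operator $L$ with compact resolvent, acting as $Lf=\kappa^2f-(af')'$. Its domain $\mathcal D(L)$ consists of the $f$ with $f,af'\in\widetilde H^1(\Gamma)$ and
\begin{equation}\label{eq:vertex}
\mathbf f(v)\in V_v,\qquad \mathbf f^{[1]}(v)-\Lambda_v\mathbf f(v)\perp V_v\qquad\text{for all }v,
\end{equation}
where $\mathbf f^{[1]}(v)$ lists the fluxes $af'$ in the directions away from $v$.

Our only further assumption is that $L$ is positive definite. Then $a_L(f,f)$ is comparable to $\|f\|^2+\|f'\|^2$. We denote the eigenvalues by $\omega_i^2$, with $0<\omega_1\le\omega_2\le\cdots$, and real orthonormal eigenfunctions by $\varphi_i$. The \emph{standard model} is that of \eqref{eq:standard}: $a=1$, $\kappa>0$ is constant, $V_v$ is spanned by $(1,\dots,1)$, and $\Lambda_v=0$.

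\section{Generalized Whittle--Mat\'ern fields and their derivatives}\label{sec:model}
Fix $\alpha>1/2$ and define $k$, $H$ and $p$ by
\[
\alpha-\tfrac12=k+H,\qquad k\in\{0,1,2,\dots\},\qquad0<H\le1,\qquad p=k\bmod2 .
\]
The solution of $L^{\alpha/2}u=\mathcal W$ is $u=\sum_i\xi_i\omega_i^{-\alpha}\varphi_i$, where the $\xi_i=\mathcal W(\varphi_i)$ are independent standard Gaussian variables. We omit the parameter $\tau$ of \cite{BSW}, which only multiplies $u$ by a constant.

For rough $a$ even the eigenfunctions need not be continuously differentiable. As in Sturm--Liouville theory, the derivatives of $u$ are therefore replaced by the quasi-derivatives $u,\ au',\ Lu,\ a(Lu)',\dots$. To define them, put $\psi_i^0=\varphi_i$ and $\psi^1_i=\omega_i^{-1}a\varphi_i'$. These functions are Lipschitz on each edge and satisfy
\begin{equation}\label{eq:system}
(\psi_i^0)'=\omega_ia^{-1}\psi_i^1,\qquad(\psi_i^1)'=(\kappa^2\omega_i^{-1}-\omega_i)\psi_i^0 .
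\end{equation}
Set $u^{[j]}=\sum_i\xi_i\omega_i^{j-\alpha}\psi_i^{j\bmod2}$, so that $u^{[0]}=u$.

\begin{Proposition}\label{prop:exist}
Almost surely, the series $u^{[0]},\dots,u^{[k]}$ converge uniformly on each edge. For $j<k$, the function $u^{[j]}$ is Lipschitz on each edge, with
\[
(u^{[j]})'=a^{-1}u^{[j+1]}\quad(j\text{ even}),\qquad(u^{[j]})'=\kappa^2u^{[j-1]}-u^{[j+1]}\quad(j\text{ odd}).
\]
For even $j\le k$, $u^{[j]}$ satisfies the first condition in \eqref{eq:vertex}, and also the second if $j<k$.
\end{Proposition}

The proof is in Section~\ref{sec:spectral}. The fine regularity of $u$ is thus that of its top quasi-derivative,
\[
X=u^{[k]}=\sum_i\xi_i\,\omega_i^{-H-1/2}\psi_i^p .
\]

\section{Exact sample path regularity}\label{sec:results}
Fix a closed edge $e=[0,\ell_e]$, and let $a_-$ and $a_+$ be the essential infimum and supremum of $a$ on $e$. Define
\[
M(h)=\sup\{|X(t)-X(s)|:s,t\in e,\ |t-s|\le h\}.
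\]
Define $\widetilde M(h)$ in the same way, with $|t-s|$ replaced by $\mathcal R(s,t)=|\int_s^ta^{p-1}|$. This is the resistance of the segment for even $k$ and its length for odd $k$. We call $a$ piecewise continuous if it is uniformly continuous on each of finitely many open intervals that cover $e$ up to a finite set. Our main result is the following.

\begin{Theorem}[Exact modulus of continuity]\label{thm:main}
For $H<1$, let $c_*^2=c_H\max\{a_-^{p-H-1/2},a_+^{p-H-1/2}\}$. The following statements hold almost surely.
\begin{enumerate}
\item Let $H<1$. If $k$ is odd, or $H\le1/2$, or $a$ is piecewise continuous on $e$, then
\begin{equation}\label{eq:levy}
\lim_{h\to0}\frac{M(h)}{h^H\sqrt{2\log(1/h)}}=c_* .
\end{equation}
\item Let $k$ be even and $1/2<H<1$. Then the lower and upper limits of the ratio in \eqref{eq:levy} lie in $[c_*,c^*]$, where
\[
(c^*)^2=\frac{2|\cos\pi H|}{\pi}\int_0^\infty\Bigl(\frac1{a_-}-\frac{2/\mu}{\sqrt{a_+}+\sqrt{a_-}\coth\bigl(\mu/(2\sqrt{a_-})\bigr)}\Bigr)\frac{d\mu}{\mu^{2H}} .
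\]
For any numbers $0<a_-<a_+$ we have $c_*<c^*$, and there is a measurable $a$, taking just these two values on $e$, for which the upper limit equals $c^*$.
\item Let $H=1$. Then
\[
\lim_{h\to0}\frac{\widetilde M(h)}{h\log(1/h)}=\sqrt{\frac2\pi}\times\begin{cases}a_+^{1/4},&k\text{ even},\\ a_-^{-1/4},&k\text{ odd}.\end{cases}
\]
\end{enumerate}
\end{Theorem}

None of the constants depends on $\kappa$, on the vertex conditions or on the rest of the graph. Both bounds in (ii) are optimal, the lower one by (i).

The exceptional case disappears if increments are divided by their standard deviation $\sigma(s,t)=\Var(X(t)-X(s))^{1/2}$. With this normalization we can describe all upper functions.

\begin{Theorem}[Integral test]\label{thm:test}
Let $H<1$. Then $c|t-s|^H\le\sigma(s,t)\le C|t-s|^H$ for $s,t\in e$ with $|t-s|\le\ell_e/3$. Let $\lambda:(0,1)\to[1,\infty)$ be non-increasing and unbounded. The event
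\[
|X(t)-X(s)|\le\sigma(s,t)\,\lambda(|t-s|)\quad\text{for all sufficiently close }s\ne t\text{ in }e
\]
has probability one if $\int_0^1\lambda(h)^{2/H-1}e^{-\lambda(h)^2/2}h^{-2}\,dh<\infty$, and probability zero otherwise.
\end{Theorem}

For example, if $\lambda(h)^2=2\log(1/h)+\beta\log\log(1/h)$ for small $h$, the probability is one exactly when $\beta>1+2/H$.

The vertices do not affect the uniform modulus, but they do affect the local one. In the next result $D^k$ is the ordinary derivative along $e$. An interior point of an edge can be regarded as a vertex of degree two, so every point of $\Gamma$ is covered.

\begin{Theorem}[Iterated logarithm at a vertex]\label{thm:lil}
Consider the standard model. Let $v$ be the vertex at the end $0$ of $e$, let $\theta=(-1)^k(2/\deg v-1)$, and put $m_v(h)=|D^ku(h)-D^ku(0)|$. The following statements hold almost surely.
\begin{enumerate}
\item If $H<1$, then $\displaystyle\limsup_{h\to0}\frac{m_v(h)}{h^H\sqrt{2\log\log(1/h)}}=\sqrt{c_H\bigl(1+\theta(1-2^{2H-1})\bigr)}$.
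\item If $H=1$ and $\theta\ne1$, then $\displaystyle\limsup_{h\to0}\frac{m_v(h)}{h\sqrt{2\log(1/h)\log\log\log(1/h)}}=\sqrt{\frac{1-\theta}\pi}$.
\item If $H=1$ and $\theta=1$, that is, $k$ is even and $\deg v=1$, then $\displaystyle\limsup_{h\to0}\frac{m_v(h)}{h\sqrt{2\log\log(1/h)}}=\sqrt{\frac{2\log2}\pi}$.
\end{enumerate}
\end{Theorem}

Thus, for non-integer $\alpha$, one sample path on an arbitrarily short initial piece of one incident edge determines the degree of a vertex. We end with the form that Theorem~\ref{thm:main} takes in the setting of \cite{BSW}.

\begin{Corollary}\label{cor:standard}
In the standard model, almost surely, $u$ is $k$ times continuously differentiable on each closed edge. On each edge, the modulus of continuity of $D^ku$ is asymptotic to $h^H\sqrt{2c_H\log(1/h)}$ if $H<1$, and to $\sqrt{2/\pi}\,h\log(1/h)$ if $H=1$. In particular, $D^ku$ is $\gamma$-H\"older continuous if and only if $\gamma<H$. For even $k$, the same holds on all of $\Gamma$ with the geodesic distance.
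\end{Corollary}

\section{Proofs of the results in Sections~\ref{sec:model} and~\ref{sec:results}}\label{sec:proofs}
We first split $X$ into independent fields with finite range of dependence, and then identify the small-scale limits of its spectral measures. All three theorems follow from these two steps and Gaussian estimates. Throughout, $q\in\{0,1\}$ and $s,t\in e$.

\subsection{Spectral bounds and a decomposition into scales}\label{sec:spectral}
\begin{Lemma}\label{lem:weyl}
For all $R>0$,
\[
\sum_{\omega_i\le R}\psi_i^q(s)^2\le CR,\qquad\sum_{\omega_i\le R}(\psi_i^q(t)-\psi_i^q(s))^2\le CR\min\{1,R|t-s|\}^2 .
\]
\end{Lemma}
\begin{proof}
We may assume $R\ge\omega_1$. Let $g=\sum_{\omega_i\le R}c_i\psi_i^q$ with $\sum c_i^2=1$. If $q=0$, then $\|g\|=1$ and $\|g'\|^2\le Ca_L(g,g)\le CR^2$. If $q=1$, then $g=af'$ with $a_L(f,f)=1$ and $\|Lf\|\le R$, so $\|g\|\le C$ and $\|g'\|=\|\kappa^2f-Lf\|\le CR$. In both cases \eqref{eq:trace} gives $g(s)^2\le CR$, and maximizing over $(c_i)$ proves the first bound. By \eqref{eq:system} it follows that $\sum_{\omega_i\le R}((\psi_i^q)')^2\le CR^3$ almost everywhere. These two estimates give the second bound.
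\end{proof}

Summation over dyadic ranges of $\omega_i$ shows that, for any Schwartz function $F$ and all $r>0$,
\begin{equation}\label{eq:dyadic}
\sum_i|F(r\omega_i)|\psi^q_i(s)^2\le\frac Cr,\qquad\sum_i|F(r\omega_i)|(\psi_i^q(t)-\psi_i^q(s))^2\le\frac Cr\min\Bigl\{1,\frac{|t-s|}r\Bigr\}^2 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:exist}]
For $j\le k$ we have $\omega_i^{2(j-\alpha)}\le C\omega_i^{-H-1}$. By Lemma~\ref{lem:weyl} and dyadic summation, $u^{[j]}$ has bounded variance and its increments have variance at most $C|t-s|^H$. It therefore has a continuous modification on each edge. By the It\^o--Nisio theorem \cite{IN}, the series converges uniformly almost surely. Now integrate \eqref{eq:system} term by term, and pass to the limit in the conditions \eqref{eq:vertex} for the partial sums.
\end{proof}

Fix an even Schwartz function $\Phi>0$ whose Fourier transform is supported in $\{|t|\le\|a\|_\infty^{-1/2}\}$. One can take the convolution of a Gaussian density with the square of a real even Schwartz function that has small Fourier support. Put $\Psi(x)=x^2\Phi(x)$ and normalize so that $\int_0^\infty x^{2H}\Psi(x)\,dx=1$. Given independent Brownian motions $B_i$ and $0\le h\le h'\le\infty$, set
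\[
\xi_i(h,h')=\omega_i^{H+1/2}\int_h^{h'}r^H\Psi(r\omega_i)^{1/2}\,dB_i(r).
\]
The $\xi_i(0,\infty)$ are independent and standard Gaussian, so we may assume that $\xi_i=\xi_i(0,\infty)$. Define
\[
X_{h,h'}=\sum_i\xi_i(h,h')\,\omega_i^{-H-1/2}\psi_i^p,\qquad Y_{h,h'}=\sum_i\xi_i(h,h')\,\omega_i^{-1/2}\psi_i^{1-p},
\]
where $Y_{h,h'}$ is used only for $H=1$ and $h>0$. These series converge uniformly by the preceding proof, and
\begin{equation}\label{eq:cov}
\begin{aligned}
\Cov(X_{h,h'}(s),X_{h,h'}(t))&=\int_h^{h'}r^{2H}\sum_i\Psi(r\omega_i)\psi_i^p(s)\psi_i^p(t)\,dr,\\
\Cov(Y_{h,h'}(s),Y_{h,h'}(t))&=\int_h^{h'}\sum_i(r\omega_i)^2\Psi(r\omega_i)\psi_i^{1-p}(s)\psi_i^{1-p}(t)\,dr .
\end{aligned}
\end{equation}
Fields built from disjoint ranges of scales are independent. As in \cite{Bau}, each also has finite range.

\begin{Lemma}\label{lem:range}
Both integrands in \eqref{eq:cov} vanish for $r<d(s,t)$. In particular, both covariances vanish if $d(s,t)\ge h'$.
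\end{Lemma}
\begin{proof}
We use the following theorem \cite[Theorem 3.4]{CS}. Let $A$ be a non-negative self-adjoint operator on $L_2$ of a metric measure space. Suppose that $|(e^{-zA}f_1,f_2)|\le e^{-\rho^2/(4z)}\|f_1\|\|f_2\|$ for all $z>0$, whenever $f_1,f_2$ are supported in open sets $U_1,U_2$ at distance $\rho$. Then $(\cos(z\sqrt A)f_1,f_2)=0$ for such $f_1,f_2$ and $|z|<\rho$.

We verify the hypothesis for $A=L/\|a\|_\infty$ by Davies' method \cite{Dav}. Let $\phi=\beta d(\cdot,U_1)$ with $\beta>0$. Since $\phi$ is Lipschitz on $\Gamma$, multiplication by $e^{\pm\phi}$ preserves $V$, and
\[
a_L(e^{-\phi}g,e^\phi g)=a_L(g,g)-\int_\Gamma a\phi'^2g^2\ge-\beta^2\|a\|_\infty\|g\|^2 .
\]
Differentiating $\|e^\phi e^{-zA}f_1\|^2$ in $z$ gives $\|e^\phi e^{-zA}f_1\|\le e^{\beta^2z}\|f_1\|$. The choice $\beta=\rho/(2z)$ yields the hypothesis.

Let $F(x)=x^{2j}\Phi(x)$ with $j\in\{0,1,2\}$. By Fourier inversion, $F(r\sqrt L)$ is a superposition of the operators $\cos(z\sqrt A)$ with $|z|\le r$. Its kernel $\sum_iF(r\omega_i)\varphi_i(s)\varphi_i(t)$ therefore vanishes where $d(s,t)>r$. Applying $a(s)a(t)\partial_s\partial_t$ shows that $\sum_i(r\omega_i)^2F(r\omega_i)\psi_i^1(s)\psi_i^1(t)$ vanishes there too. Both kernels are continuous on $e\times e$, so this holds pointwise.
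\end{proof}

\subsection{Small-scale limits of the spectral measures}
Let $\chi$ be one of the functionals $\chi_0(g)=g(0)$ and $\chi_1(g)=g(1)-g(0)$. Define measures on $[0,\infty)$ by
\[
m^{q,\chi}_{s,h}=h\sum_i\chi\bigl(\psi_i^q(s+h\,\cdot)\bigr)^2\,\delta_{h\omega_i}.
\]
By Lemma~\ref{lem:weyl},
\begin{equation}\label{eq:mass}
m^{q,\chi_0}_{s,h}([0,R])\le CR,\qquad m^{q,\chi_1}_{s,h}([0,R])\le C\min\{R,R^3\}.
\end{equation}
A sequence $(s_n,h_n)$ is \emph{interior} if $d_e(s_n)/h_n\to\infty$. Put $a_n=a(s_n+h_n\cdot)$. We say that the sequence has \emph{tangent coefficient} $b$ if $1/a_n\to1/b$ weak-$*$ in $L_\infty$ of every bounded interval. Every interior sequence has a subsequence with a tangent coefficient, and $a_-\le b\le a_+$. If $s_n=s$ is a Lebesgue point of $1/a$, then $b$ is the constant $a(s)$. For $\mu>0$ define
\[
E^0_b(g)=\int_\R(bg'^2+\mu^2g^2),\qquad E^1_b(g)=\int_\R\Bigl(g'^2+\frac{\mu^2g^2}b\Bigr),\qquad S_b^{q,\chi}(\mu)=\max_{g\in H^1(\R)}\{2\chi(g)-E^q_b(g)\}.
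\]
Note that $S_b^{q,\chi}(\mu)>0$, and that \emph{it is non-increasing in $b$ for $q=0$ and non-decreasing in $b$ for $q=1$}.

\begin{Lemma}\label{lem:blow}
Along an interior sequence with tangent coefficient $b$, the measures $m^{q,\chi}_{s_n,h_n}$ converge vaguely to a measure $m_b^{q,\chi}$, and
\begin{equation}\label{eq:stieltjes}
\lim_{n\to\infty}\int\frac{m^{q,\chi}_{s_n,h_n}(d\omega)}{\mu^2+\omega^2}=\int\frac{m^{q,\chi}_b(d\omega)}{\mu^2+\omega^2}=S^{q,\chi}_b(\mu),\qquad\mu>0 .
\end{equation}
\end{Lemma}
\begin{proof}
Let $S_n$ be the first integral in \eqref{eq:stieltjes}. By \eqref{eq:mass} and uniqueness of the Stieltjes transform, it suffices to prove that $S_n\to S_b^{q,\chi}(\mu)$. Write $h=h_n$ and put
\begin{align*}
g&=f(s_n+h\,\cdot),& Q_n(f)&=h\,a_L(f,f)+\mu^2h^{-1}\|f\|^2,& f&\in V,&&\text{if }q=0,\\
g&=(af')(s_n+h\,\cdot),& Q_n(f)&=h\|Lf\|^2+\mu^2h^{-1}a_L(f,f),& f&\in\mathcal D(L),&&\text{if }q=1 .
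\end{align*}
Expanding $f$ in eigenfunctions shows that $S_n=\max_f\{2\chi(g)-Q_n(f)\}$. The maximizer $f_n$ has coefficients $h\,\omega_i^{-q}\chi(\psi_i^q(s_n+h\,\cdot))/(\mu^2+h^2\omega_i^2)$, and $Q_n(f_n)=S_n\le C$.

\emph{Upper bound.} We have $\|f_n\|^2\le Ch^{1+q}$. For $q=0$ this follows from $Q_n(f_n)\le C$. For $q=1$ it follows from the formula for the coefficients and Lemma~\ref{lem:weyl}. Let $g_n$ correspond to $f_n$. By \eqref{eq:garding} and $\|Lf\|\ge\|(af')'\|-C\|f\|$, we get
\[
Q_n(f_n)\ge E^q_{a_n}(g_n)-o(1),
\]
where the energy is taken over the rescaled edge. So along a subsequence, $g_n$ converges locally uniformly, and weakly in $H^1$ of bounded intervals, to some $g\in H^1(\R)$.

We claim that $\liminf E^q_{a_n}(g_n)\ge E_b^q(g)$. For every term except $\int a_ng_n'^2$ this is immediate from the modes of convergence. For that term, any compactly supported $w\in L_2(\R)$ satisfies
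\[
\int a_ng_n'^2\ge2\int wg_n'-\int\frac{w^2}{a_n}\longrightarrow2\int wg'-\int\frac{w^2}b .
\]
Take $w=bg'1_{[-R,R]}$ and let $R\to\infty$. This proves the claim. As the argument applies within any subsequence, $\limsup S_n\le S^{q,\chi}_b(\mu)$.

\emph{Lower bound.} Let $w\in C_c^\infty(\R)$ with $\int w/b=0$, and fix a non-negative, non-zero $w_0\in C_c^\infty(\R)$. There are $\eps_n\to0$ such that $w_n=w-\eps_nw_0$ satisfies $\int w_n/a_n=0$. The functions $G_n(y)=\int_{-\infty}^yw_n/a_n$ have a common compact support and converge boundedly to $G(y)=\int_{-\infty}^yw/b$. For large $n$, define $f(s_n+hy)=h^qG_n(y)$ on $e$, and $f=0$ on the other edges. Then $f\in\mathcal D(L)$. Testing with $f$ gives
\[
\liminf S_n\ge2\chi(G)-E_b^0(G)\quad\text{if }q=0,\qquad\liminf S_n\ge2\chi(w)-E^1_b(w)\quad\text{if }q=1 .
\]
The admissible $w$ are dense in $H^1(\R)$, since $w\mapsto\int w/b$ is unbounded in that norm. The functions $G$ are dense as well. Indeed, for compactly supported $g\in H^1(\R)$, mollify $bg'$ and subtract a small multiple of $w_0$ to obtain an admissible $w$.
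\end{proof}

For constant $b$, the Green function of $E_b^q$ is $b^{q-1/2}e^{-\mu|y-z|/\sqrt b}/(2\mu)$. Since $\int_0^\infty\cos(\omega y)(\mu^2+\omega^2)^{-1}d\omega=\pi e^{-\mu|y|}/(2\mu)$, we obtain
\begin{equation}\label{eq:const}
m_b^{q,\chi_0}(d\omega)=\frac{b^{q-1/2}}\pi\,d\omega,\qquad m_b^{q,\chi_1}(d\omega)=\frac{2b^{q-1/2}}\pi\Bigl(1-\cos\frac\omega{\sqrt b}\Bigr)d\omega .
\end{equation}
For $H<1$, the bounds \eqref{eq:mass} make $\omega^{-2H-1}$ uniformly integrable at $0$ and at $\infty$. Hence, along an interior sequence with tangent coefficient $b$,
\begin{equation}\label{eq:varlimit}
\frac{\sigma(s_n,s_n+h_n)^2}{h_n^{2H}}=\int\omega^{-2H-1}\,dm^{p,\chi_1}_{s_n,h_n}\longrightarrow\mathsf V(b):=\int\omega^{-2H-1}\,dm_b^{p,\chi_1}.
\end{equation}
For constant $b$, \eqref{eq:cH} and \eqref{eq:const} give $\mathsf V(b)=c_Hb^{p-H-1/2}$.

\subsection{The integral test}
Let $H<1$ and $\eta=\min\{H,1-H\}/2$. For $I=[s,t]$ put $Z_I=(X(t)-X(s))/\sigma(s,t)$. For two intervals put $\varrho(I,I')=\pE Z_IZ_{I'}$ and $\zeta(I,I')=|I||I'|/\diam(I\cup I')^2$.

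\begin{Lemma}\label{lem:incr}
Let $I=[s,t]$ and $I'=[s',t']$ be subintervals of $e$ of lengths $h$ and $h'$, with $0<h'\le h\le\ell_e/3$.
\begin{enumerate}
\item We have $ch^H\le\sigma(s,t)\le Ch^H$.
\item If $I$ and $I'$ intersect, or lie in a common inner interval, then $|\varrho(I,I')|\le C\zeta(I,I')^\eta$.
\item If $d_e\ge h$ on $I\cup I'$ and $\delta=\max\{|s-s'|,|t-t'|\}$, then $1-\varrho(I,I')\ge c(\min\{\delta,h'\}/h)^{2H}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
There are $A\ge1$ and $c>0$ such that $\int\Psi\,dm^{p,\chi_0}_{x,r}\ge c$ whenever $d_e(x)\ge Ar$. Otherwise Lemma~\ref{lem:blow} would produce a limit measure with $\int\Psi\,dm_b^{p,\chi_0}=0$. This is impossible, because that measure is non-zero, it has no atom at $0$ by \eqref{eq:mass}, and $\Psi>0$ on $(0,\infty)$. Thus \eqref{eq:cov} gives $\Var X_{0,r}(x)\ge cr^{2H}$ for $r\le d_e(x)$. By Lemma~\ref{lem:range}, $X_{0,r}(x)$ is independent of the family formed by $X_{r,\infty}(x)$ and the $X(y)$ with $|y-x|\ge r$. Therefore
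\begin{equation}\label{eq:lnd}
\Var\bigl(X(x)\mid X(y):y\in e,\ |y-x|\ge r\bigr)\ge cr^{2H},\qquad r\le d_e(x).
\end{equation}
One endpoint $x$ of $I$ has $d_e(x)\ge h$, so \eqref{eq:lnd} proves the lower bound in (i). In (iii), either the leftmost or the rightmost of the four endpoints is at distance at least $\min\{\delta,h'\}$ from the other three. Since $2(1-\varrho)\ge1-\varrho^2=\Var(Z_I\mid Z_{I'})=\Var(Z_{I'}\mid Z_I)$, part (iii) follows from \eqref{eq:lnd} and the upper bound in (i).

By \eqref{eq:dyadic}, \eqref{eq:cov} and Lemma~\ref{lem:range}, the covariance of the increments over $I$ and $I'$ is bounded in absolute value by
\[
C\int_{d(I,I')}^\infty r^{2H-1}\min\{1,h/r\}\min\{1,h'/r\}\,dr .
\]
Taking $I'=I$ gives the upper bound in (i). In (ii), if $d(I,I')\ge h$, the integral is at most $Chh'd(I,I')^{2H-2}$, so $|\varrho|\le C\zeta^{1-H}$. Otherwise $\zeta\ge h'/(9h)$, and the bound $\min\{1,h'/r\}\le(h'/r)^{H+\eta}$ gives $|\varrho|\le C(h'/h)^\eta$.
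\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:test}]
The first assertion is Lemma~\ref{lem:incr}(i). Put $G(x)=x^{2/H-1}e^{-x^2/2}$ and $\lambda_n=\lambda(2^{-n})$. Since $G$ is eventually decreasing, the integral converges if and only if $\sum_n2^nG(\lambda_n)<\infty$.

\emph{Convergence.} Cover the pairs $(s,t)$ with $2^{-n-1}\le t-s\le2^{-n}$ by at most $C2^n\lambda_n^{2/H}$ subsets of diameter at most $2^{-n}\lambda_n^{-1/H}$. For two such pairs, $Z_{[s,t]}-Z_{[s',t']}$ has standard deviation at most $C2^{nH}|(s,t)-(s',t')|^H$. By Lemma~\ref{lem:chain}(ii), the probability that $|Z_{[s,t]}|>\lambda_n$ for some such pair is at most $C2^nG(\lambda_n)$. Since $\lambda(t-s)\ge\lambda_n$, the Borel--Cantelli lemma gives the result.

\emph{Divergence.} For large $n$, let $x_n$ be the maximum of $\lambda_n$ and the largest root of $2^nG(x)=1$. Then $x_n$ is non-decreasing, and $2^nG(x_n)=\min\{1,2^nG(\lambda_n)\}$ has a divergent sum. The sum still diverges if we keep only the $n$ with $2^nG(x_n)\ge n^{-2}$. We use only these indices, for which $x_n^2\sim2n\log2$.

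Fix an inner interval $J$ and put $\delta_n=2^{-n}x_n^{-1/H}$. Let $\mathcal I_n$ consist of the intervals $I\subset J$ with endpoints in $\delta_n\Z$ and $2^{-n}\le|I|<2^{-n+1}$. For $I\in\mathcal I_n$, let $A_I=\{Z_I>x_n\}$. Since $x_n\ge\lambda(|I|)$, it suffices to show that infinitely many $A_I$ occur. Let $N$ count those that occur with $n_0\le n\le n_1$. As $\#\mathcal I_n\ge c2^nx_n^{2/H}$, we have $\pE N\to\infty$ when $n_1\to\infty$.

To bound $\Var N$, fix $I\in\mathcal I_n$ and divide the intervals $I'\in\mathcal I_m$, $m\ge n$, into three classes.

First, suppose that $\zeta(I,I')\le m^{-2/\eta}$. Then $|\varrho|x_nx_m\le C/m$. By Lemma~\ref{lem:two}, the indicators of $A_I$ and $A_{I'}$ have covariance at most $Cn_0^{-1}\bbP(A_I)\bbP(A_{I'})$.

The remaining $I'$ satisfy $m\le n+C\log n$ and $\diam(I\cup I')\le n^C2^{-n}$, so there are at most $n^C$ of them. For these we use the bound $\bbP(A_I\cap A_{I'})\le\bbP(A_I)e^{-(1-\varrho)x_n^2/4}$ of Lemma~\ref{lem:two}. Those with $\varrho\le1/2$ form the second class. They contribute at most $n^Ce^{-x_n^2/8}\bbP(A_I)\le C\bbP(A_I)$.

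In the third class $\varrho>1/2$, so $\zeta\ge c$. Hence $m-n\le C$ and $\diam(I\cup I')\le C2^{-m}$. Lemma~\ref{lem:incr}(iii) gives $(1-\varrho)x_n^2\ge c(\delta/\delta_m)^{2H}$. Summing over the endpoints of $I'$ in $\delta_m\Z$ again gives at most $C\bbP(A_I)$.

Altogether $\Var N\le C\pE N+Cn_0^{-1}(\pE N)^2$. By Chebyshev's inequality, letting $n_1\to\infty$, some $A_I$ with $n\ge n_0$ occurs with probability at least $1-C/n_0$. Now let $n_0\to\infty$.
\end{proof}

\subsection{The constants for $H<1$}
Let $b_*$ equal $a_-$ on $[0,1]$ and $a_+$ elsewhere.

\begin{Lemma}\label{lem:compare}
Let $b$ be a tangent coefficient. If $p=1$ or $H\le1/2$, then $\mathsf V(b)\le c_*^2$. If $p=0$ and $1/2<H<1$, then $\mathsf V(b)\le(c^*)^2$, with equality for $b=b_*$; moreover $c_*<c^*$ if $a_-<a_+$.
\end{Lemma}
\begin{proof}
Write $S_b=S_b^{p,\chi_1}$. Derivatives of $H^1(\R)$ functions are dense in $L_2(\R)$, so
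\[
S_b(0+)=\sup_g\Bigl\{2\int_0^1g'-\int_\R b^{1-p}g'^2\Bigr\}=\int_0^1b^{p-1}.
\]
Put $\beta_H=2|\cos\pi H|/\pi$. Then $\omega^{-2H-1}$ equals $\beta_H\int_0^\infty\mu^{-2H}(\mu^2+\omega^2)^{-1}d\mu$ for $H<1/2$, and $\beta_H\int_0^\infty\mu^{-2H}(\omega^{-2}-(\mu^2+\omega^2)^{-1})\,d\mu$ for $H>1/2$. By \eqref{eq:stieltjes},
\begin{equation}\label{eq:V}
\mathsf V(b)=\begin{cases}\beta_H\int_0^\infty\mu^{-2H}S_b(\mu)\,d\mu,&H<1/2,\\[2pt] S_b(0+),&H=1/2,\\[2pt] \beta_H\int_0^\infty\mu^{-2H}\bigl(S_b(0+)-S_b(\mu)\bigr)d\mu,&H>1/2 .\end{cases}
\end{equation}
For $H\le1/2$ the right side is monotone in $b$. The same is true for $H>1/2$ and $p=1$, since then $S_b(0+)=1$. In these cases $\mathsf V(b)$ is at most the larger of its values at the constants $a_-$ and $a_+$, which is $c_*^2$.

Now let $p=0$ and $H>1/2$, and write $\mathbf 1=1_{[0,1]}$. For $g,w\in H^1(\R)$,
\[
2\chi_1(g)=2\int(\mathbf 1-w)g'-2\int w'g\le E_b^0(g)+\int\frac{(\mathbf 1-w)^2}b+\mu^{-2}\int w'^2 .
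\]
Equality holds when $g$ is the maximizer in $S_b(\mu)$ and $w=\mathbf 1-bg'$, because the Euler--Lagrange equation reads $w'=-\mu^2g$. Consequently,
\[
S_b(0+)-S_b(\mu)=\max_{w\in H^1(\R)}\Bigl\{\int_0^1\frac{2w-w^2}b-\int_{\R\setminus[0,1]}\frac{w^2}b-\mu^{-2}\int_\R w'^2\Bigr\}.
\]
By truncation we may assume $0\le w\le1$, and for such $w$ the expression in braces is largest when $b=b_*$. The decaying solution of $\mu^2g-(b_*g')'=\delta_1-\delta_0$ is odd about $1/2$. It is a hyperbolic sine on $[0,1]$ and an exponential outside. Matching the jump of $b_*g'$ at $1$ gives
\[
S_{b_*}(\mu)=2g(1)=\frac{2/\mu}{\sqrt{a_+}+\sqrt{a_-}\coth\bigl(\mu/(2\sqrt{a_-})\bigr)} .
\]
Inserted in \eqref{eq:V}, this gives $(c^*)^2$. The result is strictly increasing in $a_+$, and for $a_+=a_-$ it equals $c_Ha_-^{-H-1/2}=c_*^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
\emph{Upper bounds.} Let $\bar c=c_*$ in case (i) and $\bar c=c^*$ in case (ii). Let $F$ consist of the ends of $e$ and, in the piecewise continuous case, the break points of $a$. In that case, sequences with $\operatorname{dist}(s_n,F)/h_n\to\infty$ have only constant tangent coefficients. So in all cases, \eqref{eq:varlimit}, Lemma~\ref{lem:compare} and a subsequence argument show that for each $\eps>0$ there is an $A$ with
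\[
\sigma(s,s+h)\le(\bar c+\eps)h^H\qquad\text{whenever }\operatorname{dist}(s,F)\ge Ah .
\]
To these increments apply Theorem~\ref{thm:test}, with $\lambda(h)=(1+\eps)\sqrt{2\log(1/h)}$ for small $h$. The other increments with $2^{-n-1}<h\le2^{-n}$ lie within distance $(A+1)2^{-n}$ of $F$. By \eqref{eq:BC} they are $O(2^{-nH}\sqrt{\log n})$, which is negligible. Since $h^H\sqrt{\log(1/h)}$ is increasing near $0$, the upper limit in \eqref{eq:levy} is at most $\bar c$.

\emph{Lower bound.} By \eqref{eq:varlimit}, $\sigma(s,s+h)^2/h^{2H}\to c_Ha(s)^{p-H-1/2}$ for almost every $s$. Given a small $\eps>0$, there are thus a set $E$ of positive measure and $h_0>0$ such that $\sigma(s,s+h)\ge(c_*-\eps)h^H$ for $s\in E$ and $h\le h_0$. We may assume that all these intervals $[s,s+h]$ lie in one inner interval. Choose at least $ch^{\eps-1}$ points of $E$ at mutual distances at least $h^{1-\eps}$. By Lemma~\ref{lem:incr}(ii), the corresponding variables $Z_{[s,s+h]}$ have correlations $O(h^{2\eps\eta})$. Lemma~\ref{lem:max} and the Borel--Cantelli lemma give
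\[
M(h)\ge(c_*-\eps)(1-4\eps)h^H\sqrt{2\log(1/h)}
\]
for $h=(1+\eps)^{-n}$ and all large $n$. Since $M$ is monotone and $\eps$ is arbitrary, the lower limit is at least $c_*$.

\emph{A coefficient attaining $c^*$.} Let $h_n=2^{-n^2}$, $P_n=2^nh_n$ and $U_n=P_n\Z+[0,h_n]$. Then $U_n$ has density $2^{-n}$, and $P_{n+1}=2^{-n}h_n$. Fix an inner interval $J$ and a large $n_0$. On $e$, let $a=a_-$ on $\bigcup_{n\ge n_0}U_n$ and $a=a_+$ elsewhere.

Call $s\in P_n\Z$ good if $[s,s+h_n]\subset J$ and $s$ is at distance more than $P_n$ from every $U_m$ with $n_0\le m<n$. The $P_n$-neighborhood of a component of such a $U_m$ contains at most $4h_m/P_n$ points of $P_n\Z$, and at most $4|J|/P_m$ of these neighborhoods meet $J$. Since $\sum_{m\ge n_0}h_m/P_m=2^{1-n_0}$ is small, there are at least $|J|/(2P_n)=h_n^{-1+o(1)}$ good points.

Let $s$ be good. The window $[s-nh_n,s+nh_n]$ misses the $U_m$ with $m<n$, and meets $U_n$ exactly in $[s,s+h_n]$. The $U_m$ with $m>n$ fill a fraction $O(2^{-n})$ of it. Every sequence $(s_n,h_n)$ with $s_n$ good therefore has tangent coefficient $b_*$. By \eqref{eq:varlimit}, $\sigma(s,s+h_n)/h_n^H\to c^*$ uniformly over good $s$. The corresponding $Z_{[s,s+h_n]}$ have correlations $O(4^{-n\eta})$. By Lemma~\ref{lem:max}, the upper limit is at least $c^*$.
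\end{proof}

\subsection{The critical case}
Let $H=1$, $q=1-p$ and $Y_h=Y_{h,\infty}$. The field $Y_h$ acts as a derivative of $X$ at scale $h$.

\begin{Lemma}\label{lem:linear}
Fix $A\ge1$ and let $h=2^{-n}$. Almost surely, uniformly for $s\le t\le s+Ah$,
\[
Y_h(t)-Y_h(s)=O(\sqrt n),\qquad X(t)-X(s)=(-1)^p\mathcal R(s,t)Y_h(s)+O(h\sqrt n).
\]
For a fixed $s$, the same holds with $\sqrt{\log n}$ in place of $\sqrt n$.
\end{Lemma}
\begin{proof}
By \eqref{eq:dyadic} and \eqref{eq:cov}, for every $h>0$,
\begin{equation}\label{eq:critincr}
\Var\bigl(X_{0,h}(t)-X_{0,h}(s)\bigr)\le Ch|t-s|,\qquad\Var\bigl(Y_h(t)-Y_h(s)\bigr)\le C|t-s|^2/h^2 .
\end{equation}
Each admissible pair lies in one of $O(2^n)$ intervals of length at most $2Ah$. By \eqref{eq:BC}, the oscillations of $X_{0,h}$ and $Y_h$ on these intervals are $O(h\sqrt n)$ and $O(\sqrt n)$. For fixed $s$ one interval suffices, which gives $\sqrt{\log n}$. Integrating \eqref{eq:system} term by term,
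\[
X_{h,\infty}(t)-X_{h,\infty}(s)=(-1)^p\int_s^ta^{p-1}Y_h+p\int_s^t\kappa^2W_h,\qquad W_h=\sum_i\xi_i(h,\infty)\,\omega_i^{-5/2}\varphi_i .
\]
By Lemma~\ref{lem:weyl}, $W_h$ has variance at most $C$ and increments of variance at most $C|t-s|^2$. Thus $\sup_e|W_h|=O(\sqrt{\log n})$ by \eqref{eq:BC}, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $\gamma^2=\pi^{-1}\max\{a_-^{q-1/2},a_+^{q-1/2}\}$, so that the claimed limit is $\sqrt2\,\gamma$.

\emph{Step 1: variances.} By \eqref{eq:cov},
\begin{equation}\label{eq:varY}
\Var Y_{h,h'}(s)=\int_h^{h'}\Bigl(\int\omega^2\Psi(\omega)\,dm^{q,\chi_0}_{s,r}\Bigr)\frac{dr}r .
\end{equation}
To use monotonicity in the coefficient, we replace $\omega^2\Psi(\omega)$ by $\frac2\pi(1+\omega^2)^{-1}$. Both functions have integral one on $(0,\infty)$. The primitive $T$ of their difference with $T(0)=0$ therefore satisfies $|T(x)|\le C\min\{x,1/x\}$. The replacement changes \eqref{eq:varY} by
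\[
\sum_i\omega_i^{-1}\psi_i^q(s)^2\bigl(T(h'\omega_i)-T(h\omega_i)\bigr),
\]
which is bounded by Lemma~\ref{lem:weyl}. Monotonicity gives $\frac2\pi S_b^{q,\chi_0}(1)\le\gamma^2$ for every tangent coefficient $b$. By Lemma~\ref{lem:blow}, for each $\eps>0$ there is an $A$ such that the new inner integral is at most $\gamma^2+\eps$ when $r\le d_e(s)/A$. By \eqref{eq:mass} it is always bounded. Hence
\begin{equation}\label{eq:varupper}
\Var Y_{h,h'}(s)\le(\gamma^2+\eps)\log(h'/h)+C_\eps,\qquad h\le h'\le d_e(s).
\end{equation}
Also, $\Var\xi_i(h,\infty)\le C\min\{1,(h\omega_i)^{-1}\}$, so Lemma~\ref{lem:weyl} gives $\Var Y_h(s)\le C\log(2+1/h)$ for all $s\in e$.

\emph{Step 2: the upper bound.} We show that, along $h=2^{-n}$,
\begin{equation}\label{eq:maxupper}
\limsup_{n\to\infty}\frac{\sup_e|Y_h|}{\log(1/h)}\le\sqrt2\,\gamma .
\end{equation}
By Lemma~\ref{lem:linear} it is enough to consider $s\in h\Z\cap e$. Let $z$ be an end of $e$ nearest to $s$, and let $r$ be the largest power of two not exceeding $\max\{h,d_e(s)\}$. Write
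\[
Y_h(s)=Y_{h,r}(s)+\bigl(Y_r(s)-Y_r(z)\bigr)+Y_r(z).
\]
The first term is zero or satisfies \eqref{eq:varupper}. By a union bound over the $O(1/h)$ points and the Borel--Cantelli lemma, its absolute value is eventually at most $\sqrt{2(\gamma^2+2\eps)}\log(1/h)$. The second term has bounded variance by \eqref{eq:critincr}, so it is uniformly $O(\sqrt n)$. The third is one of only $O(n)$ variables, each of variance $O(n)$, so it is $O(\sqrt{n\log n})$. This proves \eqref{eq:maxupper}.

\emph{Step 3: the lower bound.} By Lemma~\ref{lem:blow} and \eqref{eq:const}, the inner integral in \eqref{eq:varY} tends to $a(s)^{q-1/2}/\pi$ as $r\to0$, for almost every $s$. Given a small $\eps>0$, it is therefore at least $(\gamma-\eps)^2$ for all $r\le r_0$ and all $s$ in a set $E$ of positive measure inside an inner interval.

Fix an integer $K\ge2$ and let $h=2^{-n}$ with $n$ a large multiple of $K$. Put $h_j=h^{j/K}$, and define $x$ by requiring that a standard Gaussian variable exceed $x$ with probability $h_1^{1-\eps}$. Then $x^2\sim2(1-\eps)\log(1/h_1)$. Choose a set of at least $c/h$ points of $E$ at mutual distances at least $h$. For $s$ in this set let
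\[
A_s=\bigl\{Y_{h_{j+1},h_j}(s)>x\,(\Var Y_{h_{j+1},h_j}(s))^{1/2}\text{ for }j=1,\dots,K-1\bigr\},
\]
and let $N$ count the $A_s$ that occur. The $K-1$ levels are independent, so all $A_s$ have the same probability.

If $|t-s|\ge h_1$, then $A_s$ and $A_t$ are independent by Lemma~\ref{lem:range}. Otherwise let $l\le K-1$ be the largest index with $|t-s|<h_l$. The conditions at $s$ and $t$ are independent for $j>l$. Dropping the conditions at $t$ with $j\le l$ gives $\bbP(A_s\cap A_t)\le h_l^{\eps-1}\bbP(A_s)\bbP(A_t)$. The proportion of pairs with $|t-s|<h_l$ is at most $Ch_l$. Hence
\[
\bbP(N=0)\le\frac{\Var N}{(\pE N)^2}\le C\sum_{l=1}^{K-1}h_l^\eps,
\]
which is summable in $n$. On $A_s$ we have $Y_{h,h_1}(s)\ge(K-1)(\gamma-\eps)x\sqrt{\log(1/h_1)}$. Since $Y_h=Y_{h,h_1}+Y_{h_1}$ and \eqref{eq:maxupper} applies to $Y_{h_1}$, we obtain, along multiples of $K$,
\begin{equation}\label{eq:maxlower}
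\liminf_{n\to\infty}\frac{\sup_EY_h}{\log(1/h)}\ge\Bigl(1-\frac1K\Bigr)(\gamma-\eps)\sqrt{2(1-\eps)}-\frac{\sqrt2\,\gamma}K .
\end{equation}

\emph{Step 4: conclusion.} For small $\delta>0$, choose $n\in K\Z$ so that $h=2^{-n}$ satisfies $2^{-K}h<\delta\le h$. The distance $\mathcal R(s,t)$ is comparable to $|t-s|$, and for each $s\in E$ there is a $t>s$ with $\mathcal R(s,t)=\delta$. Lemma~\ref{lem:linear} gives
\[
\sup_EY_h-O(\sqrt n)\le\widetilde M(\delta)/\delta\le\sup_e|Y_h|+O(\sqrt n).
\]
Apply \eqref{eq:maxupper} and \eqref{eq:maxlower}, and let $\eps\to0$ and $K\to\infty$.
\end{proof}

\subsection{Vertices in the standard model}
In the standard model, Proposition~\ref{prop:exist} shows that $u\in C^k(e)$ and
\begin{equation}\label{eq:DkX}
D^ku=(-1)^{\lfloor k/2\rfloor}X+\text{a Lipschitz function on }e .
\end{equation}
Lipschitz terms are negligible in Theorem~\ref{thm:lil} and Corollary~\ref{cor:standard}, so we may work with $X$.

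\begin{Lemma}\label{lem:star}
In the setting of Theorem~\ref{thm:lil}, we have the vague limits, as $h\to0$,
\[
m_{0,h}^{1-p,\chi_0}\to\frac{1-\theta}\pi\,d\omega,\qquad m_{0,h}^{p,\chi_1}\to\frac1\pi\bigl(2(1+\theta)(1-\cos\omega)-\theta(1-\cos2\omega)\bigr)d\omega .
\]
\end{Lemma}
\begin{proof}
Repeat the proof of Lemma~\ref{lem:blow} with $b=1$, replacing $\R$ by $\deg v$ half-lines oriented away from $v$. The maximum now runs over the $H^1$ functions whose values at the origin are equal ($q=0$) or sum to zero ($q=1$). The upper bound is unchanged, since these conditions pass to the limit.

For the lower bound with $q=0$, every compactly supported admissible $g$ rescales to an element of $V$. For $q=1$, use smooth, compactly supported admissible $g$ with integral zero on each half-line. These are dense, and their primitives vanishing at $v$ rescale to elements of $\mathcal D(L)$.

Split $\R^{\deg v}$ into the constant vectors and their orthogonal complement. For $q=0$ the limit problem is a Neumann problem on the first part and a Dirichlet problem on the second. For $q=1$ the roles are reversed. The Green function on one half-line is thus
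\[
\frac1{2\mu}\Bigl(e^{-\mu|y-z|}+(-1)^q\Bigl(\frac2{\deg v}-1\Bigr)e^{-\mu(y+z)}\Bigr).
\]
The measures are identified as in \eqref{eq:const}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lil}]
We treat (i) and (iii) together. Let $\beta>0$ be the claimed constant. We first check three facts:
\begin{itemize}
\item[(a)] $\sigma(0,h)/h^H\to\beta$ as $h\to0$;
\item[(b)] $\sigma(s,t)^2\le Ch^H(t-s)^H$ for $0\le s<t\le h$ and small $h$;
\item[(c)] the correlation of the increments over $[0,h]$ and $[0,h']$ tends to zero as $h'/h\to0$, uniformly for small $h$.
\end{itemize}
For $H<1$, (a) follows by integrating $\omega^{-2H-1}$ against the second limit in Lemma~\ref{lem:star}, while (b) and (c) follow from Lemma~\ref{lem:incr}.

In case (iii) we have $p=0$ and $\psi_i^1(0)=0$. Lemma~\ref{lem:weyl} then gives $\sum_{\omega_i\le R}\varphi_i'(y)^2\le CR^5y^2$. So for $s,t\le h$, the second bound in \eqref{eq:dyadic} with $q=0$ improves by the factor $\min\{1,h/r\}^2$. Inserted in \eqref{eq:cov}, this gives (b), and bounds the covariance in (c) by $Ch'^2(1+\log(h/h'))$. Likewise $m_{0,h}^{0,\chi_1}([0,R])\le CR^5$, so $\omega^{-3}$ is uniformly integrable. Lemma~\ref{lem:star} then gives
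\[
\frac{\sigma(0,h)^2}{h^2}\longrightarrow\frac2\pi\int_0^\infty\frac{(1-\cos\omega)^2}{\omega^3}\,d\omega=\frac{2\log2}\pi .
\]
This proves (a) and (c) in case (iii).

By (a) and the Borel--Cantelli lemma, the upper limit along $h_n=(1+\eps)^{-n}$ is at most $\beta$. By (b) and \eqref{eq:BC}, the oscillation of $X$ on $[h_{n+1},h_n]$ is eventually at most $C\eps^{H/2}h_n^H\sqrt{\log n}$, with $C$ independent of $\eps$. So the full upper limit is at most $\beta$. By (c), for large $A$ the increments over the intervals $[0,A^{-n}]$ have correlations at most $\eps$. Apply Lemma~\ref{lem:max} to the blocks $2^j<n\le2^{j+1}$. Together with (a), this shows that the upper limit is at least $(1-2\eps)\beta$.

In case (ii), Lemma~\ref{lem:linear} gives $|X(h)-X(0)|/h=|Y_{2^{-n}}(0)|+O(\sqrt{\log n})$ for $2^{-n-1}<h\le2^{-n}$. The sequence $Y_{2^{-n}}(0)$ has independent centered Gaussian increments. By \eqref{eq:varY} and Lemma~\ref{lem:star}, their variances tend to $\pi^{-1}(1-\theta)\log2>0$. The classical law of the iterated logarithm completes the proof.
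\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:standard}]
The statements on an edge follow from \eqref{eq:DkX} and Theorem~\ref{thm:main} with $a=1$. For even $k$, $D^ku$ is a linear combination of $u^{[0]},u^{[2]},\dots,u^{[k]}$, and so is continuous on $\Gamma$. For small $h$, two points at distance at most $h$ are joined by a shortest path within one edge or through a single vertex. In the second case the increment is a sum of two increments from that vertex, and these are negligible by Theorem~\ref{thm:lil}.
\end{proof}

\section{Discussion}\label{sec:discussion}
The parameter $\alpha$ fixes the order of the modulus of continuity, including its logarithmic factor, whatever the coefficients and vertex conditions. For $H<1$, Theorem~\ref{thm:test} describes all upper functions.

Three questions are not settled here. For $H=1$ we obtain the leading term only, and no integral test. The increments are then governed by the logarithmically correlated field $Y_h$, so we expect such a test to have a different form. In the range of Theorem~\ref{thm:main}(ii), we do not determine for which coefficients the limit in \eqref{eq:levy} exists. Finally, Theorem~\ref{thm:lil} is proved only for the standard model, since a measurable coefficient need not have a unique small-scale limit at a vertex.

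\appendix
\section{Gaussian estimates}
The following facts are standard. See \cite[Chapters 1 and 2]{AT} for Dudley's bound, Gaussian concentration and the Sudakov--Fernique inequality. All variables are centered and jointly Gaussian, and $\mathcal T(x)$ is the probability that a standard Gaussian variable exceeds $x$.

\begin{Lemma}\label{lem:chain}
Let $W$ be a continuous field on a subset of $\R^2$ of diameter at most $\delta$. Suppose that $W(z)-W(z')$ has standard deviation at most $A(|z-z'|/\delta)^\beta$, where $0<\beta\le1$.
\begin{enumerate}
\item For $x\ge0$, the oscillation of $W$ exceeds $C_\beta A(1+x)$ with probability at most $e^{-x^2}$.
\item If $W$ has unit variance, $x\ge1$ and $A\le A_0/x$, then $\bbP(\sup|W|>x)\le C_{\beta,A_0}\,x^{-1}e^{-x^2/2}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
Part (i) is Dudley's bound combined with Gaussian concentration. For (ii), fix $z_0$ and let $B=\sup_z|W(z)-\pE(W(z)\mid W(z_0))|$. Then $B$ is independent of $W(z_0)$, and $\sup|W|\le|W(z_0)|+B$. The field defining $B$ vanishes at $z_0$ and satisfies the same increment bound, so $\pE e^{2xB}\le C$ by (i). Now use $\mathcal T(x-y)\le\mathcal T(x)e^{2xy}$ for $y\ge0$.
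\end{proof}

Suppose that for each $n$ we have $N_n$ such fields, with constant $A_n$. By (i) and the Borel--Cantelli lemma, almost surely, for all large $n$ all their oscillations are at most
\begin{equation}\label{eq:BC}
C_\beta A_n\sqrt{\log(nN_n)} .
\end{equation}

\begin{Lemma}\label{lem:max}
Let $0<\eps<1/2$, and let $Z_1,\dots,Z_N$ be standard, with pairwise correlations at most $\eps$. For $N\ge N_0(\eps)$, we have $\bbP(\max_jZ_j<(1-2\eps)\sqrt{2\log N})\le N^{-\eps^2}$.
\end{Lemma}
\begin{proof}
The Sudakov--Fernique inequality, applied with independent variables of variance $1-\eps$, gives $\pE\max_jZ_j\ge(1-\eps)\sqrt{2\log N}$ for large $N$. Now apply Gaussian concentration.
\end{proof}

\begin{Lemma}\label{lem:two}
Let $Z,Z'$ be standard with correlation $\varrho$, let $1\le x\le y$, and put $P=\bbP(Z>x,Z'>y)$. Then $P\le\mathcal T(x)e^{-(1-\varrho)x^2/4}$. If $|\varrho|xy\le1/2$, then also $P\le(1+C|\varrho|xy)\mathcal T(x)\mathcal T(y)$.
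\end{Lemma}
\begin{proof}
For the first bound, use $P\le\bbP(Z+Z'>2x)$ and $\mathcal T(z)\le\mathcal T(x)e^{-(z^2-x^2)/2}$ for $z\ge x$. For the second, the derivative of $P$ in $\varrho$ is the joint density at $(x,y)$. In the stated range this density is at most $Ce^{-(x^2+y^2)/2}\le Cxy\,\mathcal T(x)\mathcal T(y)$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} R.~J. Adler and J.~E. Taylor. \emph{Random Fields and Geometry}. Springer, 2007.
\bibitem{ABS} E. Awadelkarim, D. Bolin and A.~B. Simas. Fractional and integer order Sobolev spaces for compact metric graphs. arXiv:2512.13308.
\bibitem{Bau} R. Bauerschmidt. A simple method for finite range decomposition of quadratic forms and Gaussian fields. \emph{Probab. Theory Related Fields} 157 (2013), 817--845.
\bibitem{BK} G. Berkolaiko and P. Kuchment. \emph{Introduction to Quantum Graphs}. American Mathematical Society, 2013.
\bibitem{BCSW} D. Bolin, J. Cordeiro, A.~B. Simas and J. Wallin. Intrinsic Gaussian fields and exact nonparametric regression on metric graphs. arXiv:2612.00214.
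\bibitem{BKKS} D. Bolin, M. Kov\'acs, V. Kumar and A.~B. Simas. Regularity and numerical approximation of fractional elliptic differential equations on compact metric graphs. \emph{Math. Comp.} 93 (2024). arXiv:2302.03995.
\bibitem{BRS} D. Bolin, L. Riera-Segura and A.~B. Simas. A new class of non-stationary Gaussian fields with general smoothness on metric graphs. arXiv:2501.11738.
\bibitem{BSW} D. Bolin, A.~B. Simas and J. Wallin. Gaussian Whittle--Mat\'ern fields on metric graphs. \emph{Bernoulli} 30 (2024). arXiv:2205.06163.
\bibitem{CES} K.~L. Chung, P. Erd\H os and T. Sirao. On the Lipschitz's condition for Brownian motion. \emph{J. Math. Soc. Japan} 11 (1959), 263--274.
\bibitem{CS} T. Coulhon and A. Sikora. Gaussian heat kernel upper bounds via the Phragm\'en--Lindel\"of theorem. \emph{Proc. Lond. Math. Soc.} 96 (2008), 507--544.
\bibitem{Dav} E.~B. Davies. Explicit constants for Gaussian upper bounds on heat kernels. \emph{Amer. J. Math.} 109 (1987), 319--333.
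\bibitem{HL} J. Hu and C.~Y. Lee. Sharp regularity and small ball probabilities for the stochastic heat equation on bounded domains. arXiv:2609.08718.
\bibitem{IN} K. It\^o and M. Nisio. On the convergence of sums of independent Banach space valued random variables. \emph{Osaka J. Math.} 5 (1968), 35--48.
\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov and O.~A. Oleinik. \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.
\bibitem{Kis} N. Kistler. Derrida's random energy models. In \emph{Correlated Random Systems: Five Different Methods}, Lecture Notes in Math. 2143. Springer, 2015.
\bibitem{LX} C.~Y. Lee and Y. Xiao. Chung-type law of the iterated logarithm and exact moduli of continuity for a class of anisotropic Gaussian random fields. \emph{Bernoulli} 29 (2023), 523--550.
\bibitem{LZ} C.~Y. Lee and T. Zhang. Sharp moduli of continuity for Gaussian fields and stochastic PDEs via correlation bounds. arXiv:2607.20956.
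\bibitem{MR} M.~B. Marcus and J. Rosen. \emph{Markov Processes, Gaussian Processes, and Local Times}. Cambridge University Press, 2006.
\bibitem{SW} T. Sirao and H. Watanabe. On the upper and lower class for stationary Gaussian processes. \emph{Trans. Amer. Math. Soc.} 147 (1970), 301--331.
\end{thebibliography}

\end{document}
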